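\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\dbar}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Bergman metrics near a polyhedral boundary point]{A short proof that a strongly pseudoconvex polyhedral boundary point obstructs the Bergman--Einstein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, James and Li proved that a pseudoconvex domain in $\C^n$, bounded or not, cannot have an Einstein Bergman metric if it has a strongly pseudoconvex polyhedral boundary point. We give a short proof by reducing the question to one tube domain and using its affine symmetries.
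\end{abstract}
\maketitle

\section{Introduction}

A bounded pseudoconvex domain carries two canonical K\"ahler metrics: the Bergman metric, and the complete K\"ahler--Einstein metric of Cheng--Yau \cite{CY80} and Mok--Yau \cite{MY83}. Cheng \cite{C79} and Yau \cite{Y82} raised the question of when they agree. Among smoothly bounded strongly pseudoconvex domains this happens only for the ball, up to biholomorphism. That was shown by Fu--Wong \cite{FW97} and Nemirovski--Shafikov \cite{NS06} in dimension two, and by Huang--Xiao \cite{HX21} in general. The weakly pseudoconvex case is treated by Savale--Xiao \cite{SX23}, Hsiao--Huang--Li \cite{HHL26} and Hsiao--Huang--Li--Shao \cite{HHLS26}.

For domains with corners, Huang, James and Li obtained the following result \cite[Theorem 1.1]{HJL25}; see Definition \ref{def:poly} for the terminology. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
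Suppose that a pseudoconvex domain $\Omega\subset\C^n$, $n>1$, not necessarily bounded, has a strongly pseudoconvex polyhedral boundary point. Then the open set $\Omega^*$ on which its Bergman metric is defined is nonempty, and the metric is not Einstein on any nonempty open subset of $\Omega^*$.
\end{theorem}

\begin{corollary}
No bounded pseudoconvex domain with such a boundary point has an Einstein Bergman metric.
\end{corollary}

The proof in \cite{HJL25} has two halves. The first shows that the Einstein condition makes the Bergman canonical invariant $J_\Omega$ constant, an implication that goes back to \cite{FW97}. It localizes the extremal problems for the kernel, the metric, the invariant and the Ricci curvature, applies the boundary limits of Krantz--Yu \cite{KrY96}, and attaches analytic discs to the boundary. The second half rescales $\Omega$ along a tangential sequence, and traps Cayley transforms of the rescaled domains between two dilates of the product of a ball and a polydisc.

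Our argument runs as follows. At a point where exactly two faces meet, the usual parabolic dilations take $\Omega$ to a domain equivalent to the tube
\begin{equation}\label{tube}
T=\{z\in\C^n:\ x_1>x_2^2+\dots+x_n^2,\ x_2>0\},\qquad x=\re z,
\end{equation}
and the Einstein condition passes to $T$. There it says that a certain function of $x$ is pluriharmonic, hence affine, and the dilations then force $J_T$ to be constant. But affine copies of $T$ exhaust both a copy of the ball $\B^n$ and a copy of $\B^{n-1}\times\Delta$, where $\Delta$ is the unit disc, and these two domains have different invariants. Thus the first half of the earlier proof is replaced by a few lines on $T$, and the scaling requires only a lower bound for the kernel on the diagonal. The one substantial result we quote is H\"ormander's $L^2$-estimate, which is applied once, with a bounded weight.

Several ingredients come from earlier work. The final comparison of the ball with a product is that of \cite{HJL25}, and our normal form and weight are versions of the ones used there; for the weight see also Nikolov \cite{Ni02}. Scaling at polyhedral points was developed by Kim--Yu \cite{KY96}, whose limits in dimension two include a domain equivalent to our model. The transfer of the Einstein condition to a local model is used in \cite{HHL26} at $h$-extendible points, building on Boas--Straube--Yu \cite{BSY95}. The proof of \cite[Lemma 7]{HHLS26} also degenerates a model to a product by stretching one variable, and bounds rescaled kernels from below by correcting a cut-off extremal function. Lemma \ref{lem:limit} rests on the normal families argument of Ramadanov \cite{Ra67}. Our contribution is the passage through the tube \eqref{tube}, which removes any need for asymptotics at smooth boundary points.

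\section{Preliminaries}

Let $X\subset\C^n$ be a domain, $A^2(X)$ its space of square-integrable holomorphic functions, and $K_X(z,w)$ its Bergman kernel. On the diagonal,
\[
K_X(z):=K_X(z,z)=\max\{|h(z)|^2:\ h\in A^2(X),\ \|h\|_X\le1\}.
\]
Let $X^*$ be the open set where $K_X>0$ and the complex Hessian $G_X$ of $\log K_X$ is positive definite. On $X^*$, the matrix $G_X$ defines the Bergman metric $g_X$, and the Bergman canonical invariant is $J_X=\det G_X/K_X$. If $X$ is biholomorphic to a bounded domain, then $X^*=X$. The metric is Einstein, with constant $c$, where
\begin{equation}\label{einstein}
\partial\dbar\,(\log\det G_X+c\log K_X)=0.
\end{equation}

For an injective holomorphic map $F$ from an open set $V\subset\C^n$ into $X$, put
\[
F^*K_X=(K_X\circ F)\,|\det F'|^2 .
\]
By the chain rule, the metric and the invariant formed from $F^*K_X$ are $F^*g_X$ and $J_X\circ F$. If $F$ is onto, then $F^*K_X=K_V$. The formula $K_{\B^n}(z)=n!\,\pi^{-n}(1-|z|^2)^{-n-1}$ and the product rule for kernels give
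\begin{equation}\label{values}
J_{\B^n}=\frac{(n+1)^n\pi^n}{n!},\qquad
J_{\B^{n-1}\times\Delta}=J_{\B^{n-1}}J_{\Delta}=\frac{2\,n^n\pi^n}{n!}.
\end{equation}
These differ when $n>1$, since then $(1+1/n)^n>2$.

\begin{definition}[\cite{HJL25}]\label{def:poly}
A point $p\in\partial\Omega$ is a strongly pseudoconvex polyhedral boundary point if, near $p$, the domain is given by $\rho_1<0,\dots,\rho_m<0$, where $m\ge2$, the $\rho_j$ are $C^2$ strongly plurisubharmonic functions vanishing at $p$, and $\partial\rho_1(p),\dots,\partial\rho_m(p)$ are linearly independent over $\C$.
\end{definition}

We use H\"ormander's estimate \cite{H65} in the following form; see \cite[Theorem 5]{GHH17}.

\begin{proposition}\label{hormander}
Let $\varphi$ be plurisubharmonic on a pseudoconvex domain $\Omega\subset\C^n$, and suppose that $\varphi-\gamma|\cdot|^2$ is plurisubharmonic on an open set $W\subset\Omega$, where $\gamma>0$. For each smooth $\dbar$-closed $(0,1)$-form $v$ on $\Omega$ with support in $W$ and $\int_\Omega|v|^2e^{-\varphi}<\infty$, there is a smooth $u$ with
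\[
\dbar u=v,\qquad \int_\Omega|u|^2e^{-\varphi}\le\frac1\gamma\int_\Omega|v|^2e^{-\varphi}.
\]
\end{proposition}

\section{Stability of the Bergman kernels at an edge}

All three limits in our proof are of the following kind.

\begin{definition}\label{def:limit}
Let $X$ and $D$ be domains in $\C^n$, with $D$ biholomorphic to a bounded domain. We call $D$ a Bergman limit of $X$ if there are open sets $D_j\subset\C^n$ and injective holomorphic maps $F_j:D_j\to X$ such that every compact subset of $D$ lies in $D_j$ for large $j$, and
\begin{equation}\label{lower}
\liminf_{j\to\infty}F_j^*K_X(a)\ge K_D(a)\qquad\text{for all }a\in D.
\end{equation}
\end{definition}

\begin{remark}\label{union}
This holds if $D$ is an increasing union of domains $D_j$ biholomorphic to $X$, because then $F_j^*K_X=K_{D_j}\ge K_D$ on $D_j$.
\end{remark}

\begin{lemma}\label{lem:limit}
Let $D$ be a Bergman limit of $X$. Then:
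\begin{enumerate}
\item $X^*$ is nonempty;
\item if $J_X$ is constant on $X^*$, then $J_D$ equals the same constant;
\item if $g_X$ is Einstein on a nonempty open subset of $X^*$, then $g_D$ is Einstein.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $K_j:=F_j^*K_X$ tends to $K_D$ in $C^\infty$ on compact subsets of $D$. Fix $a\in D$. Pulling back an extremal function of $X$ gives a holomorphic $f_j$ on $D_j$ with $\|f_j\|_{D_j}\le1$ and $|f_j(a)|^2=K_j(a)$. By the mean value inequality, the $K_j$ are therefore locally uniformly bounded and the $f_j$ form a normal family. Every limit of the $f_j$ has norm at most one on $D$, so $\limsup K_j(a)\le K_D(a)$. Together with \eqref{lower}, this gives pointwise convergence.

The pulled-back kernels $K_j(z,w)$ are holomorphic in $(z,\overline w)$ and satisfy $|K_j(z,w)|^2\le K_j(z)K_j(w)$, so they too form a normal family. Any limit agrees with $K_D(z,w)$ on the diagonal, hence everywhere. Cauchy's estimates now give the $C^\infty$ convergence.

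Since $D^*=D$, it follows that $F_j$ maps any given compact subset of $D$ into $X^*$ for large $j$, and that $J_X\circ F_j\to J_D$. This proves (1) and (2).

For (3), write $K=K_X$. The function
\[
M=\det\bigl(KK_{z_k\overline z_l}-K_{z_k}K_{\overline z_l}\bigr)
\]
is real analytic on $X$ and equals $K^{2n}\det G_X$ on $X^*$. Equation \eqref{einstein} reads $\partial\dbar\log M=(2n-c)\,\partial\dbar\log K$. After multiplication by $K^2M^2$, both sides are real analytic on the connected set $X$. So if \eqref{einstein} holds on a nonempty open set, it holds on all of $X^*$ with the same $c$. We pull it back by $F_j$ and let $j\to\infty$.
\end{proof}

From now on $\Omega$ is as in Theorem \ref{main}. We write $x=\re z$, $z'=(z_2,\dots,z_n)$, and
\[
D=\{z\in\C^n:\ x_1>|z'|^2,\ x_2>0\},\qquad \Lambda_t(z)=(t^2z_1,tz')\quad(t>0).
\]
The convex domain $D$ is invariant under $\Lambda_t$. It is biholomorphic to a bounded domain, since it lies in the Siegel domain $\{x_1>|z'|^2\}\cong\B^n$.

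\begin{lemma}\label{lem:normal}
There is a holomorphic chart $(U,z)$, centered at a boundary point of $\Omega$, in which $\Omega\cap U=\{r_1<0,\ r_2<0\}$ with
\begin{equation}\label{normal}
r_1=-x_1+|z|^2+o(|z|^2),\qquad r_2=-x_2+H(z)+o(|z|^2),
\end{equation}
where $H$ is a positive definite Hermitian form.
\end{lemma}

\begin{proof}
The map $(\rho_1,\dots,\rho_m)$ is a submersion at $p$. Hence there is a nearby point $q$ at which $\rho_1=\rho_2=0$, the other $\rho_j$ are negative, and $\partial\rho_1,\partial\rho_2$ are independent. Near $q$ we have $\Omega=\{\rho_1<0,\rho_2<0\}$.

Take affine coordinates $w$ centered at $q$ with $\rho_j=-\re w_j+O(|w|^2)$ for $j=1,2$. By the Gram--Schmidt process applied to $w_2,\dots,w_n$, we may assume that the Levi form of $\rho_1$ at $q$ restricts to $|w'|^2$ on $\{w_1=0\}$. This changes $w_2$ only by a positive factor, which we absorb into $\rho_2$. The full Levi form of $\rho_1$ at $q$ is then $|w|^2+\re(\overline w_1\ell(w))$ for some complex linear $\ell$. Put $r_1=(1+2\re\ell)\rho_1$ and $r_2=\rho_2$. Since
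\[
2\re w_1\re\ell=\re(\overline w_1\ell)+\re(w_1\ell),
\]
the Levi form of $r_1$ at $q$ is $|w|^2$. Let $H$ be that of $r_2$. By Taylor's formula there are holomorphic quadratic forms $Q_1,Q_2$ with
\[
r_1=-\re(w_1+Q_1)+|w|^2+o(|w|^2),\qquad r_2=-\re(w_2+Q_2)+H(w)+o(|w|^2).
\]
Take $z_j=w_j+Q_j(w)$ for $j=1,2$, and $z_j=w_j$ for $j>2$.
\end{proof}

\begin{proposition}\label{prop:edge}
The domain $D$ is a Bergman limit of $\Omega$.
\end{proposition}

\begin{proof}
We identify $U$ with its image under the chart of Lemma \ref{lem:normal}. Functions in $L^2(\Omega)$ are regarded as $(n,0)$-forms, and on $U$ they are represented by their coefficients in the coordinates $z$. This preserves $L^2$ norms and turns $K_\Omega$ into its pull-back under the inverse chart, which we call $K$.

By \eqref{normal}, $t^{-2}r_1\circ\Lambda_t\to-x_1+|z'|^2$ and $t^{-1}r_2\circ\Lambda_t\to-x_2$ locally uniformly as $t\to0$. So $\Lambda_t$ maps any given compact subset of $D$ into $\Omega\cap U$ for small $t$. We use the maps $\Lambda_t:\Lambda_t^{-1}(\Omega\cap U)\to\Omega$ in Definition \ref{def:limit}. It remains to prove that
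\begin{equation}\label{goal}
\liminf_{t\to0}t^{2n+2}K(\Lambda_ta)\ge K_D(a)\qquad\text{for }a\in D.
\end{equation}

Fix $a\in D$ and $0<\theta<1$. By \eqref{normal}, there is a ball $B=\{|z|<2r\}\Subset U$ such that $x_1>\theta|z|^2$ and $x_2>0$ on $\Omega\cap B$. In particular,
\[
\Omega\cap B\subset D_\theta:=\{x_1>\theta|z'|^2,\ x_2>0\}.
\]
Moreover, $\psi=\frac\theta2|z|^2-x_1$ satisfies $\psi<-\frac\theta2|z|^2$ on $\Omega\cap B$. Hence the function
\[
\varphi=\max\{\psi,-\theta r^2/2\}\quad\text{on }\Omega\cap B
\]
is constant where $|z|\ge r$, and it extends by that constant to a bounded plurisubharmonic function on $\Omega$. Since $\psi(0)=0$, we have $\varphi=\psi$ on $W=\Omega\cap B'$ for a smaller ball $B'$ about $0$. As $\psi$ is strongly plurisubharmonic near $\overline{B'}$, Proposition \ref{hormander} applies to $\varphi$ and $W$. Choose $\chi\in C_0^\infty(B')$ with $0\le\chi\le1$ and $\chi=1$ on a ball $\{|z|<\varepsilon\}$.

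Let $f\in A^2(D_\theta)$ have norm one and satisfy $|f(a)|^2=K_{D_\theta}(a)$. The functions $f_t=t^{-n-1}f\circ\Lambda_t^{-1}$ also have norm one in $A^2(D_\theta)$. Extend $\chi f_t$ by zero to $\Omega$. Since $\varphi$ is bounded, Proposition \ref{hormander} gives $u_t$ on $\Omega$ with $\dbar u_t=\dbar(\chi f_t)$ and
\[
\|u_t\|_\Omega^2\le C\int_{D_\theta\cap\{|z|\ge\varepsilon\}}|f_t|^2
=C\int_{D_\theta\cap\{|\Lambda_tz|\ge\varepsilon\}}|f|^2\longrightarrow0\qquad(t\to0).
\]
Here $C$ depends on $\varphi$, $\chi$ and the chart, but not on $t$.

Fix a ball $E\Subset D$ centered at $a$. For small $t$ we have $\Lambda_tE\subset\Omega\cap\{|z|<\varepsilon\}$. Then $\widetilde u_t=t^{n+1}u_t\circ\Lambda_t$ is holomorphic on $E$ and $\|\widetilde u_t\|_E\le\|u_t\|_\Omega$, so $\widetilde u_t(a)\to0$ by the mean value inequality. Testing the extremal property of $K$ with $\chi f_t-u_t\in A^2(\Omega)$, we get
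\[
t^{2n+2}K(\Lambda_ta)\ge\frac{|f(a)-\widetilde u_t(a)|^2}{(1+\|u_t\|_\Omega)^2}\longrightarrow K_{D_\theta}(a).
\]
Finally, $z\mapsto(z_1,\sqrt\theta\,z')$ maps $D_\theta$ onto $D$, so $K_{D_\theta}(a)=\theta^{n-1}K_D(a_1,\sqrt\theta\,a')$. Letting $\theta\to1$ proves \eqref{goal}.
\end{proof}

\section{The Bergman--Einstein condition on the model domain}

\begin{proposition}\label{prop:model}
For $n>1$, the Bergman metric of $D$ is not Einstein.
\end{proposition}

\begin{proof}
Because $|z_j|^2+\re z_j^2=2x_j^2$, the automorphism
\[
z\longmapsto(z_1+z_2^2+\dots+z_n^2,\ \sqrt2\,z')
\]
of $\C^n$ maps $D$ onto the tube $T$ in \eqref{tube}. It also maps the Siegel domain onto $P_n=\{x_1>|x'|^2\}$, so $P_n\cong\B^n$. Suppose that $g_T$ is Einstein with constant $c$.

We first show that $J_T$ is constant. By \eqref{einstein}, the function
\[
u=\log J_T+(1+c)\log K_T
\]
is pluriharmonic. Imaginary translations preserve $T$, so $u$ depends only on $x$. Its real Hessian in $x$ is thus four times its complex Hessian, and vanishes. Hence $u$ is the restriction of an affine function on $\mathbb R^n$. The dilations $\Lambda_t$ also preserve $T$, so $J_T\circ\Lambda_t=J_T$ and $K_T\circ\Lambda_t=t^{-2n-2}K_T$. Therefore
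\[
u(\Lambda_tx)=u(x)-(2n+2)(1+c)\log t.
\]
As $t\to0$, the left side tends to the finite value $u(0)$. It follows that $c=-1$ and $u(x)=u(0)$ for all $x$. Thus $J_T=e^u$ is constant.

Now put $z''=(z_3,\dots,z_n)$, which is absent when $n=2$. For $j\ge1$ let
\[
T_j'=\{x_1>x_2^2+|x''|^2,\ x_2>-j\},\qquad
T_j''=\{x_1>j^{-2}x_2^2+|x''|^2,\ x_2>0\}.
\]
These domains are mapped onto $T$ by
\[
z\mapsto(z_1+2jz_2+j^2,\ z_2+j,\ z'')\qquad\text{and}\qquad z\mapsto(z_1,\ z_2/j,\ z''),
\]
respectively. The $T_j'$ increase to $P_n\cong\B^n$. The $T_j''$ increase to
\[
\{x_1>|x''|^2\}\times\{x_2>0\}\cong\B^{n-1}\times\Delta.
\]
By Remark \ref{union} and Lemma \ref{lem:limit}(2), the constant $J_T$ equals both $J_{\B^n}$ and $J_{\B^{n-1}\times\Delta}$. This contradicts \eqref{values}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:edge}, $D$ is a Bergman limit of $\Omega$, so $\Omega^*\ne\emptyset$ by Lemma \ref{lem:limit}(1). If $g_\Omega$ were Einstein on a nonempty open subset of $\Omega^*$, then $g_D$ would be Einstein by Lemma \ref{lem:limit}(3), contrary to Proposition \ref{prop:model}.
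\end{proof}

\end{document}
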